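# Kinetics of aerosol formation on several types of heterogeneous centers: comparison of decay processes and a solution of any prescribed accuracy

Claude

*Autonomous unpublished manuscript*

## Abstract

The decay of a metastable phase on any number of sorts of heterogeneous centers is studied for an arbitrary nondecreasing law of droplet growth and arbitrary monotone nucleation rates. Although vapor consumption is a delayed negative feedback, the process is shown to obey a comparison principle. Adding centers never lowers the total number of droplets and never raises the activated fraction of any sort. The principle also gives a universal error bound: for any trial spectrum, the errors in the droplet numbers, summed over all sorts, do not exceed the integral discrepancy between that spectrum and its first iteration. The constant one in this bound is optimal. Two explicit approximations are then constructed which attain any prescribed accuracy, uniformly in the number of sorts, their concentrations and their activities.

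## 1 Introduction

The classical theory of nucleation [1, 2] gives the rate of droplet formation at a fixed supersaturation. In a closed system the droplets consume the vapor and thereby stop their own formation. When the supersaturation is created at once and the system is then left alone, the process is called decay. Its duration was considered by Wakeshima [3], and an iteration method for the size spectrum was given by Kuni, Grinin and Kabanov [4].

Several sorts of centers compete for the same vapor, and the first iterations then fail. Kurasov [5, 6] treated this problem for free-molecular growth and an exponential dependence of the rates on the supersaturation. He described the limit cases and proposed a general monodisperse approximation. Its error was estimated as 0.02 from the case of unexhausted centers. Alternating iterations which bracket the solution are given in [7], where they are evaluated with further approximations. The errors of monodisperse approximations for two sorts were sampled numerically in [8]. Other growth laws were studied for homogeneous nucleation in [9, 10]. These works do not prove an error bound for all values of the parameters, and Section 4.1 shows that the error of the general formula of [5] can exceed 0.05.

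The present paper gives a theory with proved errors for a wider class of processes. Its basis is a comparison principle (Statement 1), which yields exact laws of cross influence (Statements 2 and 3). The main result is a sharp bound on the error of an arbitrary approximate solution (Statement 4). Statements 5 and 6 turn this approach into explicit solutions of any accuracy. To our knowledge these statements are new.

The closest mathematical result known to us concerns linear delay equations. There a positive solution implies a positive fundamental function and hence comparison theorems [11]. Statement 1 is a nonlinear counterpart which also allows for the exhaustion of centers.

The following physical assumptions are retained from [5]:

- the system is spatially uniform and closed;
- nucleation is quasistationary;
- the vapor is consumed by supercritical droplets, which obey one growth law for all sorts of centers.

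The free-molecular regime and the exponential approximation of the rates are not required.

## 2 Kinetic equation

All numbers refer to unit volume and are measured in units of the saturated vapor density. Let $g$ be the number of molecules in droplets, so that the supersaturation is $\zeta=\Phi_*-g$. A droplet of $\nu$ molecules grows according to
$$d\nu/dt=v(g)\,\psi(\nu).$$
A temperature change is included whenever the heat balance makes the temperature a function of $g$.

Introduce the size $\rho=\int_0^\nu d\nu'/\psi(\nu')$ and write $\nu=K(\rho)$. All droplets move along the $\rho$ axis with the same velocity $v$. We therefore use $z=\int_0^t v\,dt'$ in place of time. A droplet born at $x$ contains $K(z-x)$ molecules at $z$.

**We assume only that $K$ is continuous and nondecreasing, with $K(0)=0$ and $K\not\equiv0$.** Where indicated, we also use the condition
$$K(c\rho)\ge c^sK(\rho)\quad\text{for all }c\ge1, \tag{1}$$
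with some $s>0$. It holds with $s=3$ for free-molecular growth, $K=\rho^3$. It holds with $s=3/2$ for diffusional growth. It also holds with $s=3/2$ in the transition regime, where the radius $r$ satisfies $\rho=r^2/2+\ell r$.

Let $\eta_i$ be the total number of centers of sort $i$, and let $N_i(z)$ be the number of droplets formed on them. Write the nucleation rate per free center, divided by $v$, as $a_i\kappa_i(g)$ with $\kappa_i(0)=1$. Then
$$N_i'=(\eta_i-N_i)\,a_i\kappa_i(g),\qquad N_i(0)=0. \tag{2}$$

**We assume only that each $\kappa_i$ is nonnegative, nonincreasing and Lipschitz.** We put $\kappa_i(g)=1$ for $g<0$. The number of sorts is finite but arbitrary.

The initial amplitude of the spectrum is $f_i=a_i\eta_i>0$. Homogeneous nucleation is included as a sort with $a_i=0$ and $f_i>0$. The model of [5] has $K=\rho^3$ and $\kappa_i=e^{-\Gamma_ig}$, where the factor $1/\Phi_*$ is absorbed in $\Gamma_i$.

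## 3 Condensation equations system

Let $P(x)$ be a trial value for the total number of droplets born up to $x$. Its vapor consumption is
$$g[P](z)=\int_0^zK(z-x)\,dP(x)=\int_0^zP(z-y)\,dK(y). \tag{3}$$
The last expression also defines $g[P]$ for nonmonotone $P$. Put
$$u_i[P](z)=\int_0^z\kappa_i(g[P])\,dx,\qquad \varphi_i(u)=\frac{1-e^{-a_iu}}{a_i},$$
with $\varphi_i(u)=u$ if $a_i=0$. One iteration gives the droplet numbers and the spectrum
$$T_i[P]=f_i\varphi_i(u_i[P]),\qquad T=\sum_iT_i,\qquad R[P]=T[P]'=\sum_if_i\,\kappa_i(g[P])\,e^{-a_iu_i[P]}. \tag{4}$$
By (2), the total number $N=\sum_iN_i$ satisfies the system of condensation equations
$$N=T[N],\qquad N_i=T_i[N]. \tag{5}$$

Three elementary properties will be used.

**(a) Order reversal.** If $P\le Q$ on $[0,z]$, then on this interval
$$g[P]\le g[Q],\qquad u_i[P]\ge u_i[Q],\qquad T_i[P]\ge T_i[Q].$$
This follows from (3) and (4). It is the property behind the alternating iterations of [5, 7].

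**(b) Solvability.** For continuous $X$ and $Y$,
$$|T[X]-T[Y]|(z)\le CK(z)\int_0^z\max_{[0,x]}|X-Y|\,dx,\qquad C=\sum_if_i\operatorname{Lip}\kappa_i .$$
By successive approximations, $X=T[X]+S$ has a unique continuous solution for every continuous $S$. By Gronwall's inequality it depends continuously on $S$, uniformly on bounded intervals. The same holds if a fixed continuous function $E(z)$ is added to $g$.

**(c) Scaling.** Suppose that (1) holds, $P\ge0$ is nondecreasing and $\lambda\ge1$. Then
$$\int_0^z\kappa_i(g[P]/\lambda)\,dx\le\lambda^{1/s}u_i[P](z), \tag{6}$$
$$Q\ge P/\lambda\quad\Longrightarrow\quad T_i[Q]\le\lambda^{1/s}T_i[P]. \tag{7}$$
Indeed, (1) and (3) give $g[P](cx)\ge c^sg[P](x)$ for $c\ge1$. With $c=\lambda^{1/s}$ this means $g[P](x)/\lambda\ge g[P](x/c)$. The left side of (6) is therefore at most $c\,u_i[P](z/c)\le c\,u_i[P](z)$. Then (7) follows because $\varphi_i$ is increasing and concave, with $\varphi_i(0)=0$.

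## 4 Iteration method and comparison of processes

### 4.1 Accuracy of the monodisperse formula

For equal $\Gamma_i=1$ all the $u_i[N]$ coincide with one function $u$. The final recipe of [5] is
$$u(\infty)\approx B\,\Delta x,\qquad (\Delta x)^3\sum_j\eta_j\left(1-e^{-a_j\Delta x/4}\right)=1,\qquad B=\int_0^\infty e^{-z^3}dz\approx0.89298 .$$

Take a first sort with $a_1=12$ and $\eta_1=(1-e^{-3})^{-1}\approx1.05240$. Add a second sort with $a_2=0$ and $f_2\to0$, so that $N_2=f_2u$. In this limit $\Delta x=1$, and the recipe gives $u(\infty)=B$.

On the other hand, $N\le T[0]$ by (a). Hence
$$g\le12\eta_1\int_0^z(z-x)^3e^{-12x}dx\le\eta_1\left(z^3-\frac{z^2}{4}+\frac z{24}\right).$$
Integrating the inequality $e^{-g}\ge e^{-z^3}(1+z^3-g)$ gives
$$u(\infty)\ge B-(\eta_1-1)\frac B3+\frac{\eta_1}{12}-\frac{\eta_1}{24}\int_0^\infty ze^{-z^3}dz>0.945,$$
where the last integral is approximately $0.45137$. The recipe thus underestimates $N_2$ by more than 5 percent. The error cannot be judged from the case of unexhausted centers.

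### 4.2 Comparison principle

By (a), a process which is ahead at a given moment has consumed more vapor, so it might later fall behind. To exclude this, we compare the consumption in two processes at equal numbers of droplets.

**Statement 1.** *Let $E\ge0$ be continuous and nondecreasing, and let $R_E$ be the rate (4) with $g$ replaced by $g+E$ throughout. Let $P,Q$ be locally absolutely continuous, with $P(0)=Q(0)=0$ and*
$$0\le P'\le R_E[P],\qquad Q'\ge R_E[Q]\quad\text{almost everywhere}.$$
*Then $P\le Q$ for all $z$.*

*Proof.* Suppose first that $Q'\ge R_E[Q]+\varepsilon$ with $\varepsilon>0$. Then $Q$ is strictly increasing and unbounded. The equation $Q(\sigma(z))=P(z)$ defines a continuous nondecreasing function $\sigma$ with $\sigma(0)=0$. We claim that
$$\sigma(z)-\sigma(x)\le z-x\quad\text{for all }0\le x\le z. \tag{8}$$
If this fails, there is a largest $z_0$ such that (8) holds on $[0,z_0]$. Put $\sigma_0=\sigma(z_0)\le z_0$.

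*Exhaustion of centers.* For $x\le z_0$ we have $\sigma(x)\le x$, so $Q(x)\ge Q(\sigma(x))=P(x)$. Property (a), which is unaffected by $E$, gives
$$u_i[Q](\sigma_0)\le u_i[Q](z_0)\le u_i[P](z_0). \tag{9}$$

*Consumption of vapor.* Change variables in (3) and use (8):
$$g[Q](\sigma_0)=\int_0^{z_0}K(\sigma_0-\sigma(x))\,dP(x)\le\int_0^{z_0}K(z_0-x)\,dP(x)=g[P](z_0). \tag{10}$$
Also $E(\sigma_0)\le E(z_0)$.

By (9) and (10), every term of (4) is at least as large for $Q$ at $\sigma_0$ as for $P$ at $z_0$. Thus $R_E[Q](\sigma_0)\ge R_E[P](z_0)$.

Put $w=R_E[P](z_0)+\varepsilon/2$. Both rates are continuous, so $Q'\ge w$ almost everywhere near $\sigma_0$ and $P'\le w$ almost everywhere near $z_0$. For $z_0\le x\le z$ with $z$ close to $z_0$,
$$w\,(\sigma(z)-\sigma(x))\le Q(\sigma(z))-Q(\sigma(x))=P(z)-P(x)\le w\,(z-x).$$
So (8) extends beyond $z_0$, which is a contradiction. Hence $\sigma(z)\le z$ for all $z$, and $P\le Q$.

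In the general case, $S=Q-\int_0^zR_E[Q]\,dx$ is nondecreasing. Let $Q_\varepsilon$ solve
$$Q_\varepsilon=\int_0^zR_E[Q_\varepsilon]\,dx+S+\varepsilon z.$$
The first part gives $P\le Q_\varepsilon$, and $Q_\varepsilon\to Q$ as $\varepsilon\to0$ by (b). ∎

Unless another $E$ is specified, the statement is applied with $E=0$.

## 5 Cross influence and limit cases

### 5.1 Mixing and concentration

Divide the sorts into two groups, I and II. Superscripts I and II mark the separate processes in which only one group is present. The superscript $\lambda$ marks the process in which all $f_i$ are multiplied by $\lambda\ge1$ at fixed $a_i$, that is, all concentrations are multiplied by $\lambda$.

**Statement 2.** *For every $z$, we have $N_i\le N_i^{\rm I}$ for each $i\in{\rm I}$, and*
$$0\le\sum_{i\in\rm I}\left(N_i^{\rm I}-N_i\right)\le\sum_{j\in\rm II}N_j\le N^{\rm II}. \tag{11}$$
*Consequently*
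$$\max(N^{\rm I},N^{\rm II})\le N\le N^{\rm I}+N^{\rm II}.$$
*Moreover $N\le N^\lambda\le\lambda N$. For $K=\rho^s$,*
$$\lambda^{s/(s+1)}N\le N^\lambda\le\lambda N, \tag{12}$$
*and neither exponent can be improved.*

*Proof.* We have $N'=R^{\rm I}[N]+R^{\rm II}[N]\ge R^{\rm I}[N]$. Statement 1 gives $N\ge N^{\rm I}$, which is the middle inequality in (11). By (a), $N_i=T_i[N]\le T_i[N^{\rm I}]=N_i^{\rm I}$. The same argument for group II gives the last inequality.

Similarly $N^\lambda\ge N$, and so $N^\lambda=\lambda T[N^\lambda]\le\lambda T[N]=\lambda N$.

For $K=\rho^s$ put $c=\lambda^{1/(s+1)}$ and $P(z)=c^sN(cz)$. Then
$$g[P](z)=g[N](cz),\qquad u_i[P](z)=c^{-1}u_i[N](cz)\le u_i[N](cz).$$
Hence $P'\le\lambda R[P]$, and Statement 1 gives $N^\lambda\ge P\ge c^sN$.

If all $a_i=0$, then $P=N^\lambda$, and the lower bound is attained at $z=\infty$. The upper bound is attained when all $\kappa_i\equiv1$. ∎

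Thus added centers can displace at most as many droplets as they themselves produce. Inequality (11) also supplies a remainder for the limit cases of [5] in which one sort is regarded as condensing separately. The error of that simplification is at most the number of other droplets formed so far.

### 5.2 Recovery of the numbers of centers

The use of droplet counts to obtain information about the centers is suggested in [6]. This inverse problem is well posed. For positive vectors put $d(f,\tilde f)=\max_i|\ln(f_i/\tilde f_i)|$, which is Thompson's metric [12].

**Statement 3.** *Suppose (1) holds with $s>1$, and fix all $\kappa_i$ and $a_i>0$. Every positive vector $M$ of final droplet numbers $M_i=N_i(\infty)$ arises from exactly one positive vector $f$, and*
$$d(f,\tilde f)\le\frac{s}{s-1}\,d(M,\tilde M).$$

*Proof.* Put $q_i(f)=N_i(\infty)/f_i\in(0,1/a_i]$. If $\tilde f\le\lambda f$ with $\lambda\ge1$, then Statements 1 and 2 give $\tilde N\le N^\lambda\le\lambda N$. By (7), $q_i(f)\le\lambda^{1/s}q_i(\tilde f)$. Exchanging $f$ and $\tilde f$, we obtain $d(q(f),q(\tilde f))\le d(f,\tilde f)/s$.

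The map $f\mapsto(M_i/q_i(f))_i$ is therefore a contraction of a complete metric space, and its fixed point is the required vector. Two such fixed points satisfy $d(f,\tilde f)\le d(M,\tilde M)+d(f,\tilde f)/s$. ∎

## 6 General approximate solution

### 6.1 Error of an arbitrary trial spectrum

Let $P$ be locally absolutely continuous and nondecreasing, with $P(0)=0$. Write $y_+=\max(y,0)$. The excess and the deficit of the trial spectrum $P'$ relative to its first iteration are
$$A(z)=\int_0^z(P'-R[P])_+\,dx,\qquad D(z)=\int_0^z(R[P]-P')_+\,dx .$$
Both are computed from $P$ alone.

**Statement 4.** *For every $z$,*
$$-D\le P-N\le A,\qquad \sum_i(N_i-T_i[P])_+\le A,\qquad \sum_i(T_i[P]-N_i)_+\le D. \tag{13}$$
*In particular,*
$$\boxed{\ \sum_i\big|T_i[P](z)-N_i(z)\big|\le\int_0^z\big|P'-R[P]\big|\,dx\ } \tag{14}$$

*Proof.* By definition, $P=T[P]+A-D$. Let $Q$ solve $Q=T[Q]+A$. Then $Q'\ge R[Q]$, so $N\le Q$ by Statement 1.

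To compare $P$ with $Q$, regard the excess droplets as an external consumer of vapor, $E=g[A]$. This function is continuous and nondecreasing. Put $P_0=P-A$ and $Q_0=Q-A$. Since $g$ is linear, $R_E[P_0]=R[P]$ and $R_E[Q_0]=R[Q]$. Therefore
$$0\le P_0'=\min(P',R[P])\le R_E[P_0],\qquad Q_0'=R_E[Q_0].$$
Statement 1 gives $P_0\le Q_0$, that is, $P\le Q$.

So $Q$ lies above both $N$ and $P$. By (a), $T_i[Q]\le\min(N_i,T_i[P])$ for every $i$. Hence
$$\sum_i(N_i-T_i[P])_+\le N-T[Q]=A-(Q-N),$$
$$\sum_i(T_i[P]-N_i)_+\le T[P]-T[Q]=D-(Q-P).$$
The two sums are thus at most $A$ and $D$. Because the sums are nonnegative, we also have $Q-N\le A$ and $Q-P\le D$. Finally, $P-N\le Q-N\le A$ and $N-P\le Q-P\le D$. ∎

**The constant one in (14) is optimal, even in the model of [5].** Take one sort with $a=0$, $f=1$, $K=\rho^3$ and $\kappa=e^{-g}$, and write $G=g[N]$. For small $\tau>0$ choose
$$P'(x)=N'(x+\tau)+\frac{N(\tau)}{\tau}\,\mathbf 1_{[0,\tau]}(x).$$
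The populations described by $P$ at $z$ and by $N$ at $z+\tau$ differ only in $N(\tau)\le\tau$ droplets. Their sizes lie in $[(z-\tau)_+,z]$ and $[z,z+\tau]$ respectively, where size zero represents a droplet not yet born. Hence
$$0\le G(z+\tau)-g[P](z)\le6\tau^2(z+\tau)^2 .$$
Since $G(y)\ge G(1)y^3$ for $y\ge1$, it follows that $R[P](z)\ge N'(z+\tau)$ and
$$\int_0^\infty\big(R[P](z)-N'(z+\tau)\big)\,dz=O(\tau^2).$$
At $z=\infty$, both sides of (14) therefore equal $N(\tau)+O(\tau^2)$, and $N(\tau)\sim\tau$.

### 6.2 Step approximation for arbitrary sorts

Choose levels of consumption $0=\gamma_0<\gamma_1<\dots$ with $\gamma_j\to\infty$. Start from $z_0=0$ and $U_i(0)=0$. For $z\ge z_j$ put
$$U_i(z)=U_i(z_j)+\kappa_i(\gamma_j)(z-z_j),\qquad P_i=f_i\varphi_i(U_i),\qquad P=\sum_iP_i . \tag{15}$$
Use (15) until the first point $z_{j+1}$ at which $g[P]=\gamma_{j+1}$. If there is no such point, the step continues indefinitely. Only finitely many steps fit in a bounded interval, because $g[P](z)\le zK(z)\sum_if_i$.

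Each step requires the root of one monotone scalar equation, whatever the number of sorts. For $K=\rho^3$ this equation contains only polynomials and exponentials. The exhaustion of centers is integrated exactly, so high activities require no small steps.

**Statement 5.** *Suppose that, for some $0<\varepsilon<1$ and all $i$ and $z$,*
$$(1-\varepsilon)U_i\le u_i[P]. \tag{16}$$
*Then, for every growth law and every $z$,*
$$|N-P|\le\varepsilon P,\qquad \sum_i|N_i-P_i|\le2\varepsilon P. \tag{17}$$
*Under (1), every sort, however rare, satisfies*
$$(1-\varepsilon)^{1+1/s}P_i\le N_i\le(1-\varepsilon)^{-1/s}P_i. \tag{18}$$
*Each of the following choices of levels ensures (16):*

- *for any $K$: $\kappa_i(\gamma_{j+1})\ge(1-\varepsilon)\kappa_i(\gamma_j)$ for all $i,j$;*
- *under (1): $\kappa_i(\gamma_1)\ge e^{-\delta}$ for all $i$ and $\gamma_{j+1}=e^{s\delta}\gamma_j$ for $j\ge1$, where $1-\varepsilon=e^{-2\delta}$.*

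The first choice is possible whenever the $\kappa_i$ are positive. The second is possible for all admissible $\kappa_i$.

*Proof.* Write $c_i=U_i'$ and $k_i=\kappa_i(g[P])$. Since $g[P]$ is nondecreasing, $c_i\ge k_i$. Hence $U_i\ge u_i[P]$ and $P_i\ge T_i[P]$. From (4) and (15),
$$A\le\sum_if_i\int_0^z(c_i-k_i)\,e^{-a_iU_i}\,dx .$$
By (16), the function $k_i-(1-\varepsilon)c_i$ has a nonnegative integral over every interval $[0,x]$. Integration by parts shows that its integral against the positive nonincreasing weight $e^{-a_iU_i}$ is also nonnegative. Thus
$$A\le\varepsilon\sum_if_i\int_0^zc_i\,e^{-a_iU_i}\,dx=\varepsilon P .$$

Also $A-D=P-T[P]\ge0$. So (13) gives $|N-P|\le A$, and
$$\sum_i(N_i-P_i)_+\le A,\qquad \sum_i(P_i-N_i)_+\le(P-T[P])+D=A .$$
This proves (17).

By (17), $N\ge(1-\varepsilon)P$ and $P\ge(1-\varepsilon)N$. Then (7) places $N_i/T_i[P]$ between $(1-\varepsilon)^{1/s}$ and $(1-\varepsilon)^{-1/s}$. By (16) and the concavity of $\varphi_i$, we have $(1-\varepsilon)P_i\le T_i[P]\le P_i$. This proves (18).

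The first choice of levels gives $k_i\ge(1-\varepsilon)c_i$ directly. For the second choice, on every step including the first,
$$c_i\le e^{\delta}\kappa_i\big(e^{-s\delta}g[P]\big).$$
By (6), $U_i\le e^{2\delta}u_i[P]$. ∎

**Number of steps.** Let $\kappa_i=e^{-\Gamma_ig}$ with $\Gamma_i>0$, let (1) hold with $s\ge1$, and let $0<\delta<1/2$. Use the second choice of levels with $\gamma_1=\delta/\Gamma_{\max}$. Stop at the first $m$ for which $\gamma_m\ge e^{2\delta}\ln(1/\delta)/\Gamma_{\min}$. The point $z_m$ is finite because $K$ is unbounded. Then, for every sort,
$$e^{-4\delta}\le\frac{N_i(\infty)}{P_i(z_m)}\le\frac{e^{2\delta}}{1-\delta},\qquad m\le4+\frac1{s\delta}\ln\left(\frac{\Gamma_{\max}}{\Gamma_{\min}}\,\frac{\ln(1/\delta)}{\delta}\right). \tag{19}$$

The bound on $m$ follows from $\gamma_m=\gamma_1e^{s\delta(m-1)}$. In view of (18), it remains to bound the number of droplets born after $z_m$. By (17),
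$$\Lambda:=\Gamma_i\,g[N](z_m)\ge\Gamma_ie^{-2\delta}\gamma_m\ge\ln(1/\delta).$$
Since $s\ge1$, the ratio $g[N](x)/x$ is nondecreasing. Therefore, with $u_i=u_i[N]$,
$$u_i(z_m)\ge\frac{z_m(1-e^{-\Lambda})}{\Lambda},\qquad u_i(\infty)-u_i(z_m)\le\frac{z_me^{-\Lambda}}{\Lambda} .$$
So $u_i(z_m)\ge(1-\delta)u_i(\infty)$. Concavity of $\varphi_i$ gives $N_i(z_m)\ge(1-\delta)N_i(\infty)$, which proves (19).

Neither bound in (19) depends on the number of sorts or on the values of $f_i$ and $a_i$.

### 6.3 Polydisperse approximation for equal sensitivities

The final formulas of [5] assume that all $\Gamma_i$ are equal. More generally, let $\kappa_i=\kappa$ for all $i$. In this case the monodisperse approximation extends to a convergent sequence of approximations.

Choose a group size $2h>0$. Replace the spectrum by monodisperse groups born at points $z_1<z_2<\dots$, so that
$$P(z)=2h\,\#\{j:z_j\le z\},\qquad g[P](z)=2h\sum_{z_j\le z}K(z-z_j).$$
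Here $z_j$ is the first point at which $T[P]=(2j-1)h$. It depends only on the earlier groups. By construction, $|P-T[P]|\le h$ everywhere.

**Statement 6.** *Let all $\kappa_i$ coincide. If $P\ge0$ is nondecreasing and $|P-T[P]|\le h$ everywhere, then*
$$\sum_i|T_i[P]-N_i|\le h\quad\text{for all }z .$$
*In particular, if the above construction ends with $m\ge1$ groups, the summed error is at most the fraction $1/(2m-1)$ of the computed total $T[P](\infty)$. This holds for every growth law, every $\kappa$ and all activities.*

*Proof.* All the $T_i$ are increasing functions of a single $u$. Hence the sum in question equals $|X-N|$, where $X=T[P]$.

Put $\varphi=\sum_if_i\varphi_i$ and $b=\varphi'\circ\varphi^{-1}$. The function $b$ is nonincreasing, and it is Lipschitz because $|\varphi''|/\varphi'\le\max_ia_i$. Extend it by $b(0)$ to the left, and by zero beyond $\varphi(\infty)$ if that value is finite. Then
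$$X'=b(X)\,\kappa(g[P]),\qquad N'=b(N)\,\kappa(g[N]).$$

Statement 1 remains true for the rate $Y\mapsto b(Y)\kappa(g[Y]+E)$. In its proof, (9) is replaced by the identity $b(Q(\sigma_0))=b(P(z_0))$, and (10) is unchanged. Property (b) holds because $b$ and $\kappa$ are bounded and Lipschitz.

*Proof that $N\le X+h$.* We may suppose that $N(x_0)=h$ for some $x_0$, since otherwise there is nothing to prove. Put $W(z)=N(x_0+z)-h$. The first $h$ droplets have size at least $z$ at the moment $x_0+z$, so
$$g[N](x_0+z)\ge g[W](z)+hK(z).$$
Also $g[P]\le g[X]+hK$, because $P\le X+h$. Thus
$$W'\le b(W)\,\kappa(g[W]+hK),\qquad X'\ge b(X)\,\kappa(g[X]+hK).$$
Comparison with $E=hK$ gives $W\le X$. Hence $N(z)\le N(x_0+z)\le X(z)+h$.

*Proof that $X\le N+h$.* Now suppose that $X(x_0)=h$, and put $W(z)=X(x_0+z)-h$. Since $P\ge(X-h)_+$, we have $g[P](x_0+z)\ge g[W](z)$. So $W'\le b(W)\kappa(g[W])$, and comparison gives $W\le N$. Hence $X(z)\le X(x_0+z)\le N(z)+h$.

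Finally, if $m$ groups are formed, then $T[P](\infty)\ge(2m-1)h$. ∎

## 7 Concluding remarks

The estimated 2 percent accuracy of [5] has been replaced by proved bounds which can be made as small as desired. They hold for any number of sorts and any admissible growth and rate laws. The price is a sequence of scalar equations in place of one closed formula.

The bounds of Statements 5 and 6 are of first order in the step, and the constants in (19) have not been optimized. Statement 4, however, applies to any continuous trial spectrum. A more refined approximation can therefore be certified by one iteration, with no separate stability analysis.

For free-molecular growth the exact laws are simple. Multiplying all concentrations by $\lambda\ge1$ multiplies the total number of droplets by a factor between $\lambda^{3/4}$ and $\lambda$. Concentrations recovered from droplet counts have logarithmic errors at most $3/2$ times those of the counts.

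The comparison principle uses a common growth law and the absence of any external increase of the supersaturation. In rising air, additional nuclei are known to be able to lower the number of droplets or crystals [13, 14]. Statement 2 shows that this reversal cannot occur in decay under the assumptions of Sections 1 and 2. Spatial depletion zones, nucleation time lags and late-stage coarsening lie outside these assumptions.
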